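\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
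\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\quand}{\quad\text{and}\quad}

\begin{document}
\title{Klyachko models for finite symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klyachko wrote the sum of all irreducible characters of $\GL_n(q)$ as a sum of induced linear characters. Marberg and Zhang predicted that their perfect models for the Weyl groups of types $\tB$ and $\tD$ come from similar models for the other finite classical groups. We construct such models for $\Sp_{2n}(q)$ and $\Or^\pm_{2n}(q)$, for every prime power $q$. The unipotent characters have a model given by linear characters of explicit subgroups, and its principal series part recovers the perfect models. The sum of all irreducible characters has a parallel decomposition, in which Deligne--Lusztig induction replaces Harish-Chandra induction. The proofs include the complete decomposition, in every characteristic, of the permutation characters of these groups on the cosets of $\Sp_n(q^2)$ and $\U_n(q)$.
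\end{abstract}

\section{Introduction}

The \defn{Gelfand character} of a finite group is the sum of its complex irreducible characters, each taken once. A \defn{model} expresses this sum in terms of characters induced from linear characters of subgroups. The best known model for a group of Lie type is the following.

\begin{example}\label{gl-ex}
Let $\Gamma_m$ be the Gelfand--Graev character of $\GL_m(q)$. When $n-m$ is even, Harish-Chandra induction takes $\Gamma_m\boxtimes \Ind_{\Sp_{n-m}(q)}^{\GL_{n-m}(q)}(1)$ to a monomial character of $\GL_n(q)$. Klyachko \cite{Klyachko} proved that these characters form a model; see also \cite{HowlettZ}. The unipotent constituents of the $m$th summand are indexed by the partitions of $n$ with $m$ odd parts. The same partitions index the constituents of the $m$th summand in the model of Inglis, Richardson, and Saxl \cite{IRS} for $S_n$.
\end{example}

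Marberg and Zhang \cite{MZ1} placed this model for $S_n$ in a family of \defn{perfect models} for finite Coxeter groups, which they classified in \cite{MZ2}. A wider class of models is classified in \cite{YZhang}. Outside type $\mathsf{A}$, the classical Weyl groups with perfect models are those of type $\tB_n$ and those of type $\tD_n$ with $n$ odd. Both \cite{MZ1} and \cite{MZ2} raise the question of whether these models come from analogues of Example~\ref{gl-ex} for the other finite classical groups.

The closest earlier result that we know is due to Thiem and Vinroot \cite{TV}. They showed that Klyachko's formula holds for $\U_n(q)$ once Harish-Chandra induction is replaced by Deligne--Lusztig induction. This article treats the symplectic and orthogonal groups.

Let $q$ be any prime power. Let $G$ be the isometry group of a nondegenerate symplectic or quadratic space $V$ of dimension $2n$ over $\FF_q$. We say that $G$ has \defn{rank} $n$, and that it has type $\tC$ if $G=\Sp_{2n}(q)$ and type $\tD$ if $G=\Or^\pm_{2n}(q)$. The role of the symplectic subgroup in Example~\ref{gl-ex} is played by
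\[
K_n:=\Sp_n(q^2)\subseteq \Sp_{2n}(q)\ \text{ for $n$ even}
\qquad\text{or}\qquad
K_n:=\U_n(q)\subseteq \Or^{\eps}_{2n}(q)\ \text{ for }\eps=(-1)^n.
\]
Let $\pi_n:=\Ind_{K_n}^G(1)$ in these cases. On all other groups of rank $n$, let $\pi_n:=0$.

Call an integer $0\le m\le n$ \defn{admissible} if $n-m$ is even and $G$ is $\Sp_{2n}(q)$ or $\Or^+_{2n}(q)$, or if $n-m$ is odd and $G=\Or^-_{2n}(q)$. For such $m$, choose a totally singular subspace $E\subseteq V$ of dimension $m$ and a basis of $E$. Let $H_m$ be the group of elements of $G$ that preserve $E$, act on $E$ by an upper unitriangular matrix $(h_{ij})$, and act on $E^\perp/E$ by an element of $K_{n-m}$. Fix a nontrivial additive character $\psi$ of $\FF_q$ and define a linear character of $H_m$ by
\[
\psi_m(h):=\psi(h_{12}+h_{23}+\dots+h_{m-1,m}).
\]
Within its Harish-Chandra series, a unipotent character $\chi$ of $G$ is labeled by a pair of partitions. Write $\odd(\chi)$ for the total number of odd parts in this pair.

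\begin{theorem}\label{unip-thm}
If $m$ is admissible, then the multiplicity of a unipotent character $\chi$ in $\Ind_{H_m}^G(\psi_m)$ is one when $\odd(\chi)=m$ and zero otherwise. The sum of these induced characters over all admissible $m$ contains every unipotent character of $G$ exactly once.
\end{theorem}

For a split connected group with Weyl group $W$, write $\rho_\phi$ for the principal series unipotent character indexed by $\phi\in\Irr(W)$. Define the \defn{$q\to1$ limit} of a character $f$ to be $\sum_\phi\langle f,\rho_\phi\rangle\phi$.

\begin{corollary}\label{limit-cor}
The characters in the perfect model $\cP^{\tB}_n$ of \cite[Thm. 4.5]{MZ2} are the $q\to1$ limits of the characters $\Ind_{H_m}^{\Sp_{2n}(q)}(\psi_m)$. When $n$ is odd, the characters in the perfect model $\cP^{\tD}_n$ of \cite[Thm. 5.8]{MZ2} are the $q\to1$ limits of the characters $\Ind_{H_m}^{\SO^+_{2n}(q)}(\psi_m)$.
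\end{corollary}

To reach all irreducible characters we use Deligne--Lusztig induction, as in \cite{TV}. Let $W_m$ be the group of signed permutations of $m$ letters. Each $w\in W_m$ determines a finite torus $T_w$, which has one cyclic factor of order $q^d-\eps$ for each cycle of $w$ with length $d$ and sign $\eps$. On such a factor, take the regular character plus $\eps$ times the sum of the linear characters $\theta$ with $\theta^2=1$. Let $\varphi_w$ be the product of these characters over the cycles of $w$. For a class function $f$ on the groups $G'$ of rank $n-m$, define
\begin{equation}\label{op-eq}
\cE_m(f):=\frac{1}{|W_m|}\sum_{w\in W_m}\eta(w)\, R_{T_w\times G'}^{G}(\varphi_w\boxtimes f).
\end{equation}
Here $\eta(w)=\pm1$ is the usual sign given by $\FF_q$-ranks; Section~\ref{dl-sect} has the precise conventions. For $\GL_n(q)$, the same formula with $S_m$ in place of $W_m$ and the regular character in place of $\varphi_w$ is Harish-Chandra induction of $\Gamma_m\boxtimes f$.

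If $q$ is even then let $\tilde\pi_n:=\pi_n$. If $q$ is odd then let
\[
\tilde\pi_n:=\sum_{j=0}^n\tau^j R_{\U_j(q)\times G'}^G(\zeta_j\boxtimes\pi_{n-j}),
\]
where $\zeta_j$ is the quadratic character of the determinant, $\tau=-1$ in type $\tC$, and $\tau=1$ in type $\tD$. The Jordan decomposition extends the statistic $\odd(\chi)$ to all irreducible characters; see \eqref{odd-eq}. Our main result is as follows.

\begin{theorem}\label{main-thm}
Let $G$ be $\Sp_{2n}(q)$ or $\Or^\pm_{2n}(q)$. For each $0\le m\le n$, the class function $\cE_m(\tilde\pi_{n-m})$ is the multiplicity-free sum of all $\chi\in\Irr(G)$ with $\odd(\chi)=m$. Consequently
\[
\sum_{m=0}^n\cE_m(\tilde\pi_{n-m})=\sum_{\chi\in\Irr(G)}\chi.
\]
\end{theorem}

\begin{example}
Let $G=\Sp_4(q)$ with $q$ even. The nonzero summands are $\cE_2(1)$ and $\pi_2$, which have degrees $q^6$ and $q^4-q^2$. The total is the number of $g\in G$ with $g^2=1$. The unipotent constituents of $\pi_2$ are the trivial character, one character of degree $\frac12q(q^2+1)$, and the cuspidal character of degree $\frac12q(q-1)^2$.
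\end{example}

Theorem~\ref{odd-orth-thm} gives a version of this identity for $\SO_{2n+1}(q)$. We do not claim that the summands in Theorem~\ref{main-thm} are monomial. The monomial statement, Theorem~\ref{unip-thm}, concerns only unipotent characters, and we have no version of it for $\SO_{2n+1}(q)$ with $q$ odd.

Both theorems depend on the decomposition of $\pi_n$. The Jordan decomposition labels $\chi\in\Irr(G)$ by unipotent characters $\chi_\Phi$, one for each class $\Phi$ of eigenvalues.

\begin{theorem}\label{perm-thm}
The character $\pi_n$ is multiplicity-free. If $q$ is even, its constituents are the characters $\chi$ with $\odd(\chi)=0$. If $q$ is odd, they are the characters $\chi$ such that $\odd(\chi_\Phi)=0$ for all $\Phi\ne\{-1\}$ and the symbol of $\chi_{\{-1\}}$ has two equal rows.
\end{theorem}

Permutation characters of this kind are studied in \cite{BKS}, and Henderson \cite{Henderson} treats the symmetric spaces of general linear and unitary groups. For $\Sp_{2n}(q)$ with $q$ odd, L.~Zhang \cite{LZhang} determined the unipotent constituents of $\pi_n$, in different notation. The last two papers use Lusztig's multiplicity formula for symmetric spaces \cite{L90}, which assumes odd characteristic. We prove the cases of that formula which we need in all characteristics.

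Section~\ref{prelim-sect} sets up notation and states the multiplicity formula. Sections~\ref{a-sect} and \ref{cd-sect} compute the sum of the unipotent characters with a given number of odd parts. Section~\ref{model-sect} combines these computations to prove the results above. The multiplicity formula is proved in Appendix~\ref{app-sect}.

\section{Preliminaries}\label{prelim-sect}

General references for this section are \cite{DM,GM}.

\subsection{Classical groups}

Fix $q$ and one of the types $\tC$ or $\tD$. We work with all groups of this type at once, with the trivial group as the only group of rank zero. An infinite sum of class functions, such as $\pi:=\sum_n\pi_n$, is to be read one group at a time.

Let $\FF$ be an algebraic closure of $\FF_q$, and let $F$ be the Frobenius map of $\overline V:=V\otimes\FF$. Let $\bG$ be the identity component of the isometry group of $\overline V$, and set $G^\circ:=\bG^F$. In type $\tC$ we have $G^\circ=G$. In type $\tD$ with $n>0$, the group $G^\circ$ has index two, and we denote it by $\SO^\pm_{2n}(q)$ in every characteristic. Let $\sgn$ be the linear character of $G$ with kernel $G^\circ$. For a connected reductive group $\bM$ over $\FF_q$, let $\eps_{\bM}$ be $-1$ raised to the $\FF_q$-rank of $\bM$.

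Let $X$ be the variety of ordered decompositions $\overline V=V_+\oplus V_-$ such that $V_+\perp V_-$ in type $\tC$, and such that $V_+$ and $V_-$ are totally singular in type $\tD$. Give $X$ the Frobenius map
\[
F(V_+,V_-):=(FV_-,FV_+).
\]
The $\bG$-orbits in $X$ have connected stabilizers. They are distinguished by the dimension of $V_+$ in type $\tC$, and by the family of maximal singular subspaces containing $V_+$ in type $\tD$. By Lang's theorem, $X^F$ is $G/K_n$ when $K_n\subseteq G$ is defined, and is empty otherwise. Thus $\pi_n$ is always the permutation character of $G$ on $X^F$. Since $K_n\subseteq G^\circ$, we have $\pi_n\sgn=\pi_n$.

\subsection{Deligne--Lusztig characters}\label{dl-sect}

For $d\ge1$ and $\eps=\pm1$, let $T_{d,\eps}:=\{t\in\FF^\times:t^{q^d}=t^\eps\}$. The standard duality of tori attaches to each $\lambda\in T_{d,\eps}$ a character $\theta_\lambda$ of $T_{d,\eps}$ with the same order as $\lambda$. An \defn{eigenvalue class} is an orbit in $\FF^\times$ of the maps $\lambda\mapsto\lambda^q$ and $\lambda\mapsto\lambda^{-1}$. Introduce a variable $p_{d,\eps,\lambda}$ of degree $d$ that depends only on $d$, $\eps$, and the class of $\lambda\in T_{d,\eps}$. Let $\cP$ be the ring of formal power series over $\CC$ in these variables.

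Each $w\in W_n$ determines an $F$-stable maximal torus $\bT$ in one group $\bG$ of rank $n$, with $\bT^F=T_w=\prod T_{d,\eps}$. In type $\tD$ the sign of the group is the product of the signs of the cycles of $w$. A character $\theta=\prod\theta_\lambda$ of $T_w$ determines a monomial $p_{w,\theta}:=\prod p_{d,\eps,\lambda}$, and the monomials classify the pairs $(\bT,\theta)$ up to $G$-conjugacy. Define a linear map $\R$ from $\cP$ to class functions by
\[
\R(p_{w,\theta}):=\Ind_{G^\circ}^G R_{\bT}^{\bG}(\theta).
\]
Distinct monomials have orthogonal nonzero images. We call a class function \defn{uniform} if it lies in the image of $\R$. The orthogonal projection of a class function $f$ onto the uniform functions is
\begin{equation}\label{proj-eq}
f^\flat=\R\Bigl(\sum_{n\ge0}\frac1{|W_n|}\sum_{w\in W_n}\sum_{\theta\in\Irr(T_w)}\langle f,\R(p_{w,\theta})\rangle\, p_{w,\theta}\Bigr).
\end{equation}
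The sign $\eps_{\bG}\eps_{\bT}$ equals $\eta(w):=\prod\eta(d,\eps)$, where
\[
\eta(d,\eps):=\eps(-1)^{d-1}\ \text{ in type $\tC$}\quand \eta(d,\eps):=(-1)^{d-1}\ \text{ in type $\tD$}.
\]

Suppose $L$ is $T_w$, $\GL_m(q)$, or $\U_m(q)$. For a class function $f$ induced from $(G')^\circ$, we define $R_{L\times G'}^G(g\boxtimes f)$ by applying Deligne--Lusztig induction to the identity components and then inducing from $G^\circ$ to $G$. For $L=\GL_m(q)$ this is the usual Harish-Chandra induction. Suppose $g=\sum c_{w,\theta}R^L_{T_w}(\theta)$. Then transitivity of Deligne--Lusztig induction gives
\begin{equation}\label{mult-eq}
R_{L\times G'}^G\bigl(g\boxtimes\R(P)\bigr)=\R\Bigl(\sum c_{w,\theta}\,p_{w,\theta}\,P\Bigr)\quad\text{for }P\in\cP.
\end{equation}

\subsection{Clans}

Let $\bT$ correspond to $w\in W_n$. Index the weight lines $\ell_i\subseteq\overline V$ of $\bT$ by $i\in\pm[n]:=\{\pm1,\dots,\pm n\}$, so that $F\ell_i=\ell_{w(i)}$. Write $t_i$ for the eigenvalue of $t\in\bT$ on $\ell_i$, so that $t_{-i}=t_i^{-1}$.

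A \defn{clan} is a pair $c=(\mu,\sigma)$ of the following kind. The map $\mu$ is an involution of $\pm[n]$ that commutes with negation and has $\mu(i)\ne-i$ for all $i$. The map $\sigma$ assigns a sign to each fixed point of $\mu$, with $\sigma(-i)=\sigma(i)$ in type $\tC$ and $\sigma(-i)=-\sigma(i)$ in type $\tD$. The clan is \defn{stable} if $\mu w=w\mu$ and $\sigma(w(i))=-\sigma(i)$ for all fixed points $i$.

For a stable clan, define a subtorus $\bT_c:=\{t\in\bT:t_i=t_{\mu(i)}\text{ for all }i\}$. Its centralizer $\bM_c$ in $\bG$ is a product of a torus and copies of $\GL_2$. Set $\eps_c:=\eps_{\bM_c}\eps_{\bT}$.

\begin{theorem}\label{tech-thm}
For every prime power $q$, the inner product $\langle\pi_n,\R(p_{w,\theta})\rangle$ is the sum of $\eps_c$ over all stable clans $c$ such that $\theta$ is trivial on $\bT_c^F$.
\end{theorem}

For odd $q$ this is an instance of Lusztig's formula \cite{L90}. Shi \cite{Shi} has studied such inner products for general spherical subgroups. Appendix~\ref{app-sect} gives a direct proof.

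\subsection{Symmetric functions}

We write $p_r$, $e_r$, and $s_\nu$ for the power sum, elementary, and Schur symmetric functions \cite{Macdonald}. Let
\[
H:=\exp\Bigl(\sum_{r\ge1}\frac{p_r}{r}\Bigr)\quand E:=\exp\Bigl(\sum_{r\ge1}(-1)^{r-1}\frac{p_r}{r}\Bigr)=\sum_{m\ge0}e_m.
\]
By the Pieri rules, multiplication by $H$ adds a horizontal strip to a partition and multiplication by $E$ adds a vertical strip. Let $\odd(\nu)$ be the number of odd parts of $\nu$. The identities of Cauchy and Littlewood \cite[Ch. I, \S\S4--5]{Macdonald} are
\begin{equation}\label{cl-eq}
\Omega:=\sum_\nu s_\nu(x)s_\nu(y)=\exp\Bigl(\sum_{r\ge1}\frac{p_r(x)p_r(y)}{r}\Bigr)
\quand
\sum_{\odd(\nu)=0}s_\nu=\exp\Bigl(\sum_{r\ge1}\frac{p_r^2+p_{2r}}{2r}\Bigr).
\end{equation}
A partition arises in exactly one way by adding a vertical strip to a partition with even parts. Therefore
\begin{equation}\label{pieri-eq}
e_m\sum_{\odd(\nu)=0}s_\nu=\sum_{\odd(\nu)=m}s_\nu.
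\end{equation}

\subsection{Jordan decomposition}

We attach to each eigenvalue class $\Phi$ an integer $e=e_\Phi$ and a family of groups $C_{\Phi,j}$ for $j\ge0$.
\begin{itemize}
\item If $\Phi$ is not $\{1\}$ or $\{-1\}$, write $|\Phi|=2e$. If $\Phi$ consists of two orbits of $\lambda\mapsto\lambda^q$, set $\kappa:=1$ and $C_{\Phi,j}:=\GL_j(q^e)$. Otherwise set $\kappa:=-1$ and $C_{\Phi,j}:=\U_j(q^e)$. In both cases $\Phi\subseteq T_{d,\eps}$ exactly when $(d,\eps)=(er,\kappa^r)$ for some $r\ge1$.
\item If $\Phi=\{1\}$, then $e:=1$ and $C_{\Phi,j}$ stands for the groups of rank $j$ of our fixed type.
\item If $q$ is odd and $\Phi=\{-1\}$, then $e:=1$ and $C_{\Phi,j}$ stands for the groups $\Or^\pm_{2j}(q)$.
\end{itemize}
From now on, any reference to the class $\{-1\}$ presumes that $q$ is odd.

Let $\cP_\Phi\subseteq\cP$ be the subring of series in the variables attached to $\Phi$. A monomial of degree $ej$ in $\cP_\Phi$ determines a maximal torus $\bT$ in the algebraic group $\mathbf{C}$ underlying $C_{\Phi,j}$. Define a linear map $\R_\Phi$ on $\cP_\Phi$ by
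\[
\R_\Phi\Bigl(\prod\eta(d,\eps)\,p_{d,\eps,\lambda}\Bigr):=\eps_{\mathbf{C}}\eps_{\bT}R_{\bT}^{\mathbf{C}}(1),
\]
where in the orthogonal cases the right side is induced from the identity component.

\begin{theorem}[See \cite{AMR,L84,L88}]\label{jordan-thm}
There is a bijection $\chi\mapsto(\chi_\Phi)$ from the irreducible characters of the groups of rank $n$ to the families in which $\chi_\Phi$ is a unipotent character of some $C_{\Phi,j_\Phi}$ and $\sum_\Phi e_\Phi j_\Phi=n$. If we identify $\chi$ with $\bigotimes_\Phi\chi_\Phi$, then
\[
\R\Bigl(\prod_\Phi P_\Phi\Bigr)=\bigotimes_\Phi\R_\Phi(P_\Phi)\quad\text{for }P_\Phi\in\cP_\Phi.
\]
The bijection is the identity on unipotent characters. In type $\tD$, multiplying $\chi$ by $\sgn$ multiplies $\chi_{\{1\}}$ and $\chi_{\{-1\}}$ by $\sgn$ and fixes the other labels.
\end{theorem}

For connected groups this is Lusztig's theorem \cite[Thm. 13.23 and Rem. 13.24]{DM}. In type $\tC$ we have replaced the factor $\SO_{2j+1}(q)$ of the dual centralizer by $\Sp_{2j}(q)$, whose unipotent characters have the same labels and multiplicities. The extension from $G^\circ$ to $\Or^\pm_{2n}(q)$ for odd $q$ is \cite[Prop. 1.7]{AMR}. For even $q$ the dual centralizers are connected, and each irreducible character of $G^\circ$ is determined by its multiplicities in the characters $R_{\bT}^{\bG}(\theta)$. The bijection for $G^\circ$ therefore commutes with the action of $G/G^\circ$, and it extends to $G$ by Clifford theory.

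Each $\chi_\Phi$ is labeled by one or two partitions, as recalled in the next two sections. Let $\odd(\chi_\Phi)$ be their total number of odd parts, and define
\begin{equation}\label{odd-eq}
\odd(\chi):=\sum_\Phi e_\Phi\odd(\chi_\Phi).
\end{equation}

\section{Unipotent characters in type A}\label{a-sect}

In this section we fix an eigenvalue class $\Phi$ other than $\{1\}$ and $\{-1\}$, with invariants $e$ and $\kappa$. Our goal is Proposition~\ref{a-prop}. Identify $\cP_\Phi$ with the completed ring of symmetric functions by setting
\begin{equation}\label{a-var-eq}
p_r:=(-1)^{r-1}\eta(er,\kappa^r)\,p_{er,\kappa^r,\lambda}\quad\text{for }\lambda\in\Phi.
\end{equation}
The sign in this formula is $+1$ when $r$ is even. For $\nu\vdash j$, let $\rho_\nu$ be the corresponding unipotent character of $C_{\Phi,j}$, with $\rho_{(j)}$ trivial.

\begin{lemma}\label{a-lem}
It holds that $\R_\Phi(s_\nu)=\kappa^{(j-\odd(\nu))/2}\rho_\nu$.
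\end{lemma}

\begin{proof}
Let $\bT_\mu$ be the maximal torus indexed by $\mu\vdash j$. Then $\eps_{\mathbf{C}}\eps_{\bT_\mu}=\kappa^{\lfloor j/2\rfloor}\prod_i(-1)^{\mu_i-1}$, so $\R_\Phi(p_\mu)=\kappa^{\lfloor j/2\rfloor}R_{\bT_\mu}^{\mathbf{C}}(1)$. By \cite{LS}, the function $\sum_\mu z_\mu^{-1}\chi^\nu(\mu)R_{\bT_\mu}^{\mathbf{C}}(1)$ equals $\rho_\nu$ when $\kappa=1$ and $\pm\rho_\nu$ when $\kappa=-1$.

The value of this function at the identity is $f_\nu(\kappa q^e)$, where $f_\nu$ is the degree polynomial for the general linear group. This polynomial is a product of cyclotomic polynomials and a power of the variable, and its degree is $\sum_{a<b}\nu_a\nu_b$. The degree is congruent to $\lfloor\odd(\nu)/2\rfloor$ modulo $2$, so the sign in question is $\kappa^{\lfloor\odd(\nu)/2\rfloor}$. The lemma follows since $j\equiv\odd(\nu)$ modulo $2$.
\end{proof}

\begin{proposition}\label{a-prop}
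For each $m\ge0$ we have
\[
\R_\Phi\Bigl(e_m\exp\Bigl(\sum_{r\ge1}\kappa^r\,\frac{p_r^2+p_{2r}}{2r}\Bigr)\Bigr)=\sum_{\odd(\nu)=m}\rho_\nu.
\]
\end{proposition}

\begin{proof}
By \eqref{cl-eq}, the exponential is $\sum_{\odd(\nu)=0}\kappa^{|\nu|/2}s_\nu$. By \eqref{pieri-eq}, its product with $e_m$ is $\sum_{\odd(\nu)=m}\kappa^{(|\nu|-m)/2}s_\nu$. Now apply Lemma~\ref{a-lem}.
\end{proof}

\section{Unipotent characters in types C and D}\label{cd-sect}

This section concerns the unipotent characters of $G$ itself. Its main result is Proposition~\ref{cd-prop}. Abbreviate $p_d^\eps:=p_{d,\eps,1}$, and identify $\cP_{\{1\}}$ with symmetric functions in two alphabets by setting
\[
p_d^\eps=p_d(x)+\eps\,p_d(y).
\]
Then $\R(s_\alpha(x)s_\beta(y))=\frac1{|W_n|}\sum_{w\in W_n}\chi^{(\alpha,\beta)}(w)\R(p_{w,1})$, where $\chi^{((n),\emptyset)}$ is the trivial character of $W_n$.

\subsection{Symbols in types C and D}

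We recall the classification from \cite{L77} and \cite[Ch. 4]{L84}. A \defn{symbol} is a pair $\Lambda=(A,B)$ of finite sets of nonnegative integers, taken up to the shift that adds $1$ to every entry and then inserts $0$ in both rows. Subtracting from each entry the number of smaller entries in its row gives a pair of partitions $(\alpha,\beta)$. The \defn{defect} of $\Lambda$ is $\delta:=|A|-|B|$, and its rank is $|\alpha|+|\beta|+\lfloor\delta^2/4\rfloor$.

In type $\tC$, the unipotent characters $\rho_\Lambda$ are indexed by symbols of odd defect, up to exchanging rows. In type $\tD$ they are indexed by symbols of even defect, and $\rho_\Lambda$ belongs to $\Or^+_{2n}(q)$ exactly when $4$ divides $\delta$. Exchanging rows then multiplies $\rho_\Lambda$ by $\sgn$, and it will not matter which of the two extensions from $G^\circ$ receives which label. We set $\odd(\rho_\Lambda):=\odd(\alpha)+\odd(\beta)$ and call $\rho_\Lambda$ \defn{even} if this number is zero. We use two standard facts.

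The first is the comparison theorem for Harish-Chandra induction \cite{HL}. Let $\mathrm{St}_m$ be the Steinberg character of $\GL_m(q)$, and let $f=f\sgn$ be a combination of unipotent characters.
\begin{enumerate}
\item[(U1)] The function $R_{\GL_m(q)\times G'}^G(\mathrm{St}_m\boxtimes f)$ is obtained from $f$ by keeping each defect fixed and multiplying each $s_\alpha(x)s_\beta(y)$ by $e_m(x,y):=\sum_{a+b=m}e_a(x)e_b(y)$.
\end{enumerate}

The second describes the almost characters. List the rows of a symbol in decreasing order. The symbol is \defn{special} if it has defect $1$ in type $\tC$ or $0$ in type $\tD$, and if $a_1\ge b_1\ge a_2\ge b_2\ge\cdots$. Let $Z=\{z_1<z_2<\cdots\}$ be the set of entries that lie in only one row of a special symbol $\Lambda$. These entries alternate between the rows. Let $k:=|Z\cap B|$, so that $|Z|=2k+1$ in type $\tC$ and $|Z|=2k$ in type $\tD$.

For $M\subseteq Z$, form $\Lambda_M$ by moving the entries of $M$ to the opposite row. The \defn{family} of $\Lambda$ consists of the $4^k$ characters $\rho_{\Lambda_M}$, where $|M|$ is even in type $\tC$ and arbitrary in type $\tD$. The families partition the unipotent characters. Lusztig's theorem \cite[Thm. 4.23]{L84}, after induction to $G$, states the following.
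\begin{enumerate}
\item[(U2)] Suppose $N\subseteq Z$ has equally many entries in each row of $\Lambda$, and let $(\alpha,\beta)$ be the partitions of $\Lambda_N$. Then $\R(s_\alpha(x)s_\beta(y))=2^{-k}\sum_M(-1)^{|M\cap N|}\rho_{\Lambda_M}$, where the sum is over the family.
\end{enumerate}

\subsection{Character sums in types C and D}

The next lemma is a form of a theorem of Kottwitz \cite{Kottwitz}. We include the short proof.

\begin{lemma}\label{kottwitz-lem}
The sum of all unipotent characters is $\R(\Omega H(x)E(y))$ in type $\tC$ and $\R(\Omega H(x)E(x))$ in type $\tD$.
\end{lemma}

\begin{proof}
By (U2) with $N=\varnothing$, the sum is $\R\bigl(\sum2^ks_\alpha(x)s_\beta(y)\bigr)$, taken over all special symbols. We compare this with the coefficient of $s_\alpha(x)s_\beta(y)$ in each of the two given series. By the Pieri rules, that coefficient counts the sequences $\nu$ such that $\alpha_{i+1}\le\nu_i\le\alpha_i$ and
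\[
\nu_i\in\{\beta_i-1,\beta_i\}\ \text{ in type $\tC$},\qquad \nu_i\in\{\beta_i,\beta_i+1\}\ \text{ in type $\tD$}.
\]
Choose $r$ larger than the lengths of $\alpha$ and $\beta$. Let $\delta=1$ in type $\tC$ and $\delta=0$ in type $\tD$, and set
\[
a_i:=\alpha_i+r+\delta-i,\qquad b_i:=\beta_i+r-i,\qquad l_i:=\nu_i+r+\delta-i.
\]
In both types the conditions become $l_i\in\{b_i,b_i+1\}$ and $a_{i+1}<l_i\le a_i$ for $1\le i\le r$, with $\nu_i=0$ for $i>r$. There are two choices for $l_i$ if $a_{i+1}<b_i<a_i$, one choice if $b_i\in\{a_i,a_{i+1}\}$, and none otherwise. Hence the coefficient is $2^k$ if the symbol is special and zero if it is not.
\end{proof}

Define
\begin{equation}\label{A-eq}
A_{\tC}:=\sum_{d\text{ even}}\frac{p_d^++p_d^-}{d}\quand A_{\tD}:=\sum_{d\ge1}\frac{p_d^{(-1)^d}}{d},
\end{equation}
so that $\exp(A_{\tC})=H(x)/E(x)$ and $\exp(A_{\tD})=H(x)/E(y)$. Write $A$ for the series that belongs to our fixed type.

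\begin{proposition}\label{cd-prop}
The sum of the unipotent characters $\rho$ with $\odd(\rho)=m$ is $\R\bigl(e_m(x,y)\,\Omega\exp(A)\bigr)$.
\end{proposition}

\begin{proof}
Denote this sum by $u_m$, and let $I_m$ be the operator in (U1). Then $u_m=I_m(u_0)$ by \eqref{pieri-eq}. Expanding $\mathrm{St}_m$ in Deligne--Lusztig characters and using \eqref{mult-eq} gives $I_m(\R(P))=\R(e_m(x,y)P)$.

Let $I:=\sum_mI_m$. This operator is injective, since $I_0$ is the identity and the other terms raise the rank. By Lemma~\ref{kottwitz-lem},
\[
I(u_0)=\sum_mu_m=\R\bigl(E(x)E(y)\,\Omega\exp(A)\bigr)=I\bigl(\R(\Omega\exp(A))\bigr).
\]
Hence $u_0=\R(\Omega\exp(A))$, and applying $I_m$ finishes the proof.
\end{proof}

Individual unipotent characters are usually not uniform. The following lemma is a sufficient substitute.

\begin{lemma}\label{separate-lem}
Let $\rho$ be an even unipotent character. There is a series $P\in\cP_{\{1\}}$ such that, for every even unipotent character $\rho'$, the inner product $\langle\R(P),\rho'\rangle$ is $1$ if $\rho'\in\{\rho,\rho\sgn\}$ and is $0$ otherwise.
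\end{lemma}

\begin{proof}
Write $\rho=\rho_{\Lambda_M}$ with $\Lambda$ special, and let $\rho_{\Lambda_{M'}}$ be another even character in the same family. Let $D$ be the symmetric difference of $M$ and $M'$. We claim that $D$ is a union of some of the pairs $\{z_{2j-1},z_{2j}\}$ with $1\le j\le k$.

A symbol is even exactly when each entry is congruent modulo $2$ to the number of smaller entries in its row. If $i$ is even, then the two rows together contain an odd number of entries smaller than $z_i$. The row containing $z_i$ is therefore determined by the parity of the number of smaller entries in the first row. It follows that $z_i\in D$ if and only if $|D\cap\{z_1,\dots,z_{i-1}\}|$ is odd. Thus $|D\cap\{z_1,\dots,z_i\}|$ is even for all even $i$. In type $\tC$ the size of $D$ is also even, so $z_{2k+1}\notin D$. This proves the claim.

Accordingly, we may index the even characters in the family by some of the subsets $J\subseteq[k]$. In type $\tD$, the complement of $J$ corresponds to multiplication by $\sgn$.

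Let $I\subseteq[k]$, with $|I|$ even in type $\tD$. Form $N$ by choosing one element from the $j$th pair for each $j\in I$, and by adding $z_{2k+1}$ if $|I|$ is odd. The choices can be made so that half of the elements of $N$ have even index. By (U2), we obtain a uniform function supported on the family whose coefficient at $J$ is a fixed nonzero multiple of $(-1)^{|I\cap J|}$. In type $\tC$ these functions of $J$ span all functions on the subsets of $[k]$. In type $\tD$ they span all functions invariant under complementation. In either case the lemma follows.
\end{proof}

\section{Models for classical groups}\label{model-sect}

We now assemble the preceding results. Define three elements of $\cP$ by
\begin{align*}
\Xi&:=A+\sum_{d,\eps}\frac{\eps}{4d}\sum_{\lambda\in T_{d,\eps}}\bigl(p_{d,\eps,\lambda}^2+p_{2d,+,\lambda}\bigr),\\
\cS&:=\exp\Bigl(\sum_{d,\eps}\frac{\eta(d,\eps)}{2d}\Bigl(\sum_{\lambda\in T_{d,\eps}}p_{d,\eps,\lambda}+\eps\sum_{\lambda^2=1}p_{d,\eps,\lambda}\Bigr)\Bigr),\\
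Y&:=\exp\Bigl(\sum_{d\ge1}\frac{\tau^d}{d}\,p_{d,(-1)^d,-1}\Bigr)\ \text{ if $q$ is odd},\qquad Y:=1\ \text{ if $q$ is even}.
\end{align*}
Let $\cS_m$ be the homogeneous part of $\cS$ of degree $m$. The number of $w\in W_m$ with $m_{d,\eps}$ cycles of each type $(d,\eps)$ is
\begin{equation}\label{class-eq}
|W_m|\Big/\prod_{d,\eps}(2d)^{m_{d,\eps}}\,m_{d,\eps}!.
\end{equation}
Hence \eqref{op-eq} and \eqref{mult-eq} give
\begin{equation}\label{S-eq}
\cE_m(\R(P))=\R(\cS_mP).
\end{equation}
Similarly, $\zeta_j=\sum_{\mu\vdash j}z_\mu^{-1}R_{T_\mu}^{\U_j(q)}(\zeta_j)$, and $\zeta_j$ restricts to the quadratic character on each cyclic factor of $T_\mu$. The degree $j$ part of $Y$ therefore acts as $f\mapsto\tau^jR^G_{\U_j(q)\times G'}(\zeta_j\boxtimes f)$.

\subsection{Uniform projections}

\begin{proposition}\label{proj-prop}
The uniform projection of $\pi$ is $\pi^\flat=\R(\exp\Xi)$.
\end{proposition}

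\begin{proof}
We substitute Theorem~\ref{tech-thm} into \eqref{proj-eq}. Regard a cycle of $w$ as an orbit of $\langle w\rangle\times\{\pm1\}$ on $\pm[n]$. The involution $\mu$ of a stable clan $c$ either fixes a cycle pointwise, matches it with itself, or matches it with another cycle. The group $\bT_c^F$ and the sign $\eps_c$ factor accordingly. In each case we add up $\eps_c\,p_{w,\theta}$ over the possible choices of $c$ and $\theta$.
\begin{enumerate}
\item[(a)] A cycle of type $(d,\eps)$ that is fixed pointwise must carry signs that alternate under $w$. This requires $d$ to be even in type $\tC$, and $\eps=(-1)^d$ in type $\tD$. There are then two choices of signs, and $\theta$ must be trivial on $T_{d,\eps}$. The contribution is $2p_{d,\eps,1}$.

\item[(b)] A cycle can be matched with itself only if it has type $(2d,+)$, and then $\mu=\pm w^d$ on the cycle. If $\mu=w^d$, the factors of $\bT_c^F$ and $\bM_c^F$ are $T_{d,+}$ and $\GL_2(q^d)$. The sign is $-1$, and $\theta_\lambda$ is trivial on $T_{d,+}$ exactly when $\lambda\in T_{d,-}$. If $\mu=-w^d$, the factors are $T_{d,-}$ and $\U_2(q^d)$. The sign is $+1$, and the condition is $\lambda\in T_{d,+}$. The contribution is $\sum_\eps\eps\sum_{\lambda\in T_{d,\eps}}p_{2d,+,\lambda}$.

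\item[(c)] Two distinct cycles can be matched only if they have the same type $(d,\eps)$, and then there are $2d$ matchings. For each one, the factor of $\bT_c^F$ is a diagonal copy of $T_{d,\eps}$. The factor of $\bM_c^F$ is $\GL_2(q^d)$ if $\eps=1$ and $\U_2(q^d)$ if $\eps=-1$, so the sign is $\eps$. The contribution is $2d\eps\sum_{\lambda\in T_{d,\eps}}p_{d,\eps,\lambda}^2$.
\end{enumerate}
By \eqref{class-eq} and the exponential formula, the series in \eqref{proj-eq} is the exponential of the sum of these contributions, with the respective weights $\frac1{2d}$, $\frac1{4d}$, and $\frac1{2(2d)^2}$. This sum is $\Xi$.
\end{proof}

Let $\cX$ be the set of irreducible characters, in all ranks, that are described in Theorem~\ref{perm-thm}.

\begin{proposition}\label{sum-prop}
We have $\R(\exp\Xi)=\sum_{\chi\in\cX}\chi$ and $\R(\cS_mY\exp\Xi)=\sum_{\odd(\chi)=m}\chi$.
\end{proposition}

\begin{proof}
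Each of $\exp\Xi$, $\cS$, and $Y$ is a product of factors in the rings $\cP_\Phi$. We identify these factors.

First suppose $\Phi$ is not $\{1\}$ or $\{-1\}$. Since $|\Phi|=2e$, the part of $\Xi$ in $\cP_\Phi$ is $\sum_r\kappa^r(p_r^2+p_{2r})/2r$ in the variables \eqref{a-var-eq}. The factor of $\cS$ is $E=\sum_je_j$, where $e_j$ has degree $ej$ in $\cP$. Proposition~\ref{a-prop} applies to these factors.

Next suppose $\Phi=\{1\}$, so that $\R_\Phi$ agrees with $\R$. The terms $p_{2d,+,1}$ in the double sum defining $\Xi$ cancel between $\eps=1$ and $\eps=-1$. The remaining terms in $\cP_\Phi$ add up to
\[
A+\sum_{d\ge1}\frac{(p_d^+)^2-(p_d^-)^2}{4d}=A+\sum_{d\ge1}\frac{p_d(x)p_d(y)}{d}.
\]
So the factor of $\exp\Xi$ is $\Omega\exp(A)$. The factor of $\cS$ is $\exp\bigl(\sum_d(-1)^{d-1}p_d^+/d\bigr)=E(x)E(y)$. Proposition~\ref{cd-prop} applies to these factors.

Finally suppose $\Phi=\{-1\}$. Now set $p_d^\eps:=(-1)^{d-1}\eta(d,\eps)\,p_{d,\eps,-1}$. In these variables, $\R_\Phi$ is the map of Section~\ref{cd-sect} for type $\tD$. As in the previous case, the factor of $\exp\Xi$ is $\Omega$ and the factor of $\cS$ is $E(x)E(y)$. By (U2) with $k=0$, the function $\R_\Phi(\Omega)$ is the sum of the unipotent characters whose symbols have equal rows. Moreover $Y=\exp(A_{\tD})$ in these variables, so Proposition~\ref{cd-prop} applies to the factor of $Y\exp\Xi$.

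Both identities now follow from Theorem~\ref{jordan-thm} and \eqref{odd-eq}.
\end{proof}

\subsection{Deligne--Lusztig models}

\begin{proof}[Proof of Theorem~\ref{perm-thm}]
Fix a group $G$, and let $\gamma$ be its Gelfand character. By Propositions~\ref{proj-prop} and \ref{sum-prop}, we have $\pi_n^\flat=\sum_{\chi\in\cX\cap\Irr(G)}\chi$. Summing the second identity of Proposition~\ref{sum-prop} over $m$ shows that $\gamma$ is uniform. Hence
\[
\langle\pi_n,\gamma-\pi_n^\flat\rangle=\langle\pi_n^\flat,\gamma-\pi_n^\flat\rangle=0.
\]
The left side is the total multiplicity in $\pi_n$ of the characters outside $\cX$. Since $\pi_n$ is a true character, all of its constituents lie in $\cX$.

Now let $\chi\in\cX\cap\Irr(G)$. For $\Phi\ne\{1\}$ the character $\chi_\Phi$ lies in the image of $\R_\Phi$, by Lemma~\ref{a-lem} or by (U2) with $k=0$. Take the tensor product of these characters with the function that Lemma~\ref{separate-lem} provides for $\chi_{\{1\}}$. By Theorem~\ref{jordan-thm}, the result is a uniform function $h$. Among the characters in $\cX$, its coefficient is $1$ at $\chi$ and $\chi\sgn$ and is $0$ elsewhere.

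The difference $\pi_n-\pi_n^\flat$ is supported on $\cX$, is invariant under multiplication by $\sgn$, and is orthogonal to $h$. Its coefficient at $\chi$ is therefore zero. Thus $\pi_n=\pi_n^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We have just shown that $\pi=\R(\exp\Xi)$. Therefore $\sum_n\tilde\pi_n=\R(Y\exp\Xi)$, and the theorem follows from \eqref{S-eq} and Proposition~\ref{sum-prop}.
\end{proof}

When $q$ is even, $\SO_{2n+1}(q)$ is isomorphic to $\Sp_{2n}(q)$. When $q$ is odd, the groups $\SO_{2n+1}(q)$ have the same tori and signs $\eta$ as in type $\tC$. We may therefore define a map $\R_{\tB}$ from $\cP$ to their class functions in the same way as $\R$. Theorem~\ref{jordan-thm} holds for $\R_{\tB}$ with $C_{\{1\},j}=C_{\{-1\},j}=\Sp_{2j}(q)$ \cite[Thm. 4.23]{L84}, and \eqref{odd-eq} again defines $\odd(\chi)$.

\begin{theorem}\label{odd-orth-thm}
Suppose $q$ is odd. Let $\cS_m$ and $\Xi$ be the series for type $\tC$, and let
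\[
Y_{\tB}:=\exp\Bigl(\sum_{d\text{ even}}\frac{p_{d,+,-1}+p_{d,-,-1}}{d}\Bigr).
\]
Then the component of $\R_{\tB}(\cS_mY_{\tB}\exp\Xi)$ on $\SO_{2n+1}(q)$ is the sum of the irreducible characters $\chi$ with $\odd(\chi)=m$.
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{sum-prop} changes only at $\Phi=\{-1\}$. There we set $p_d^\eps:=p_{d,\eps,-1}$, so that $Y_{\tB}=\exp(A_{\tC})$, and we use Proposition~\ref{cd-prop} in type $\tC$.
\end{proof}

\subsection{Perfect models in types B and D}

\begin{proof}[Proof of Theorem~\ref{unip-thm}]
By induction in stages, $\Ind_{H_m}^G(\psi_m)$ is the Harish-Chandra induction of $\Gamma_m\boxtimes\pi_{n-m}$. Harish-Chandra induction preserves both the span of the unipotent characters and its orthogonal complement. The unipotent part of $\Gamma_m$ is $\mathrm{St}_m$. By Theorem~\ref{perm-thm}, the unipotent part of $\pi_{n-m}$ is the sum of the even unipotent characters. The first assertion now follows from (U1) and \eqref{pieri-eq}.

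For the second assertion, let $\chi$ be unipotent of defect $\delta$. Then $\odd(\chi)\le n$ and $n-\odd(\chi)\equiv\lfloor\delta^2/4\rfloor$ modulo $2$. The number $\lfloor\delta^2/4\rfloor$ is odd exactly when $G=\Or^-_{2n}(q)$, so $\odd(\chi)$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{limit-cor}]
In type $\tC$ the principal series characters are those of defect $1$. By Theorem~\ref{unip-thm}, the $q\to1$ limit for $m=n-2k$ is the sum of the characters $\chi^{(\alpha,\beta)}$ with $\odd(\alpha)+\odd(\beta)=n-2k$. This is the character of the $k$th triple in $\cP_n^{\tB}$, by \cite[Prop. 4.4]{MZ2}.

In type $\tD$ we have $H_m\subseteq G^\circ$. A unipotent character of $G$ restricts irreducibly to $G^\circ$ unless its symbol has equal rows, which cannot happen when $n$ is odd. By Frobenius reciprocity, the limit for $m=n-2k$ is the sum of the characters $\chi^{\{\alpha,\beta\}}$ with $\odd(\alpha)+\odd(\beta)=n-2k$. This agrees with \cite[Prop. 5.7]{MZ2}.
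\end{proof}

\begin{remark}
The same argument shows that $\sum_m\Ind_{H_m}^{G^\circ}(\psi_m)$ contains each unipotent character of $G^\circ$ exactly once, unless $G^\circ=\SO^+_{2n}(q)$ with $n$ even. In that case it contains exactly one character from each degenerate pair. Degenerate pairs are also what rule out perfect models in type $\tD_n$ for even $n\ge6$ in \cite[Thm. 5.8]{MZ2}. The obstruction disappears on passing to the full orthogonal group.
\end{remark}

\appendix
\section{Proof of Theorem~\ref{tech-thm}}\label{app-sect}

The proof is by induction over centralizers. A count of dimensions settles each step over large fields, and we then descend to $\FF_q$. The idea of varying the field in this way comes from Reeder \cite{Reeder}.

Fix $\bG$ and $\bT$. For an $F$-stable subgroup $S\subseteq\bT$, let $\bM=\bM_S$ be the connected centralizer of $S$ in $\bG$. Let $X^S$ be the set of points of $X$ fixed by $S$, and let $\pi_S$ be the permutation character of $\bM^F$ on $(X^S)^F$. Writing $Q_{\bT}^{\bM}$ for the Green function, define
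\[
g(S):=\frac{|\bT^F|}{|\bM^F|}\sum_{\substack{u\in\bM^F\\ \text{unipotent}}}Q_{\bT}^{\bM}(u)\,\pi_S(u)
\quand
g'(S):=\sum_{\substack{c\text{ stable}\\ S\subseteq\bT_c}}\eps_c\frac{|\bT^F|}{|\bT_c^F|}.
\]
The character formula \cite[Thm. 4.2]{DL} gives
\begin{equation}\label{g-eq}
\langle R_{\bT}^{\bM}(\theta),\pi_S\rangle=\frac1{|\bT^F|}\sum_{t\in\bT^F}\theta(t)\,g(\langle S,t\rangle).
\end{equation}
On the other hand,
\begin{equation}\label{g2-eq}
\frac1{|\bT^F|}\sum_{t\in\bT^F}\theta(t)\,g'(\langle S,t\rangle)=\sum_c\eps_c,
\end{equation}
where $c$ runs over the stable clans with $S\subseteq\bT_c$ such that $\theta$ is trivial on $\bT_c^F$. Taking $S=1$ and using Frobenius reciprocity, we see that it is enough to prove $g(S)=g'(S)$ for all $S$.

Decompose $\overline V$ into weight spaces $\overline V_\xi$ for $S$. Both $\bM$ and $X^S$ are products, with one factor for each set $\{\xi,\xi^{-1}\}$. If $\xi\ne\xi^{-1}$, the factor of $\bM$ is $\GL(\overline V_\xi)$, and the factor of $X^S$ is the variety of all ordered decompositions of $\overline V_\xi$ into two subspaces. If $\xi=\xi^{-1}$, the factors are the analogues of $\bG$ and $X$ for $\overline V_\xi$. The center $\bZ$ of $\bM$ acts trivially on $X^S$.

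For each factor, we compare the dimension of its part of $X^S$ with the dimension of a Borel subgroup modulo the center.
\[
\begin{array}{l|l|l}
\text{Factor of }\bM&\text{Factor of }X^S&\text{Borel subgroup modulo center}\\ \hline
\GL_a&\lfloor a^2/2\rfloor&a(a+1)/2-1\\
\Sp_{2a}&\le a^2&a^2+a\\
\SO_{2a}\ (a\ge2)&a^2-a&a^2\\
\SO_2&0&0
\end{array}
\]
The two dimensions agree for $\GL_1$, $\GL_2$, and $\SO_2$, and otherwise the first is smaller. Call $S$ \defn{basic} if only these three kinds of factors occur.

\begin{lemma}\label{basic-lem}
If $S$ is basic then $g(S)=g'(S)$.
\end{lemma}

\begin{proof}
Both sides are products over the $F$-orbits of factors of $\bM$. For an orbit of length $d$, we may consider a single factor with Frobenius map $F^d$ over $\FF_Q$, where $Q=q^d$. We use the same notation for this factor. The clans with $\mu=\mathrm{id}$ correspond to the $\bT$-fixed points of $X$, by assigning $\ell_i$ to $V_{\sigma(i)}$. Such a clan is stable exactly when its point is fixed by $F$, and it then contributes $1$ to $g'$.

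If the factor is $\GL_1$ or $\SO_2$, then its part of $X^S$ consists of two such points, and there are no other clans. Both sides count the points fixed by $F$.

If the factor is $\GL_2$, then its part of $X^S$ consists of two isolated points and the variety $X^\circ$ of ordered pairs of distinct lines. Each isolated point fixed by $F$ contributes $1$ to $g$, because $\sum_uQ_{\bT}^{\bM}(u)=|\bM^F|/|\bT^F|$. It remains to compare the contribution of $X^\circ$ with that of the three other clans.

Write $(X^\circ)^F=\bM^F/\bT'^F$ for a maximal torus $\bT'$. Let $Q-\eps$ and $Q-\eps'$ be the orders of $\bT^F/\bZ^F$ and $\bT'^F/\bZ^F$. Then $\eps_{\bM}\eps_{\bT}=\eps$ and $|(X^\circ)^F|=Q(Q+\eps')$. No unipotent element other than $1$ fixes a point of $X^\circ$, and $Q_{\bT}^{\bM}(1)=\eps|\bM^F|/(Q|\bT^F|)$. So $X^\circ$ contributes $\eps(Q+\eps')$ to $g$.

The two $\bT$-fixed points of $X^\circ$ are fixed by $F$ exactly when $\eps=\eps'$, so they contribute $1+\eps\eps'$ to $g'$. The clan with $\mu\ne\mathrm{id}$ contributes $\eps(Q-\eps)$. These two numbers add up to $\eps(Q+\eps')$.
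\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech-thm}]
We prove that $g(S)=g'(S)$ by induction on $\dim\bM$, for all prime powers at once. By Lemma~\ref{basic-lem} we may assume that $S$ is not basic. Let $r:=\dim\bT-\dim\bZ$, and let $N$ be the number of positive roots of $\bM$. The table shows that
\begin{equation}\label{dim-eq}
\dim X^S<N+r.
\end{equation}
If $S\subseteq\bT_c$, then $\bM_c\subseteq\bM$, and so $\bZ\subseteq\bT_c$. In this case $\dim\bT_c>\dim\bZ$, since otherwise $\bM=\bM_c$ and $S$ would be basic.

Let $\nu$ range over the positive integers congruent to $1$ modulo twice the order of $w$. Replacing $F$ by $F^\nu$ gives the same situation over $\FF_{q^\nu}$, with the same stable clans and signs $\eps_c$. Let $\Delta_\nu$ be the value of $g(S)-g'(S)$ for $F^\nu$. We first show that $\Delta_\nu=0$ for large $\nu$. In the next two paragraphs $F$ and $q$ stand for $F^\nu$ and $q^\nu$, and all constants are independent of $\nu$.

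If $t\in\bZ^F$, then $g$ and $g'$ take the same values at $\langle S,t\rangle$ as at $S$. If $t\in\bT^F$ lies outside $\bZ^F$, then $\langle S,t\rangle$ has a smaller connected centralizer, so $g$ and $g'$ agree there by induction. Suppose $\theta$ is trivial on $\bZ^F$ and nontrivial on $\bT_c^F$ for every stable clan $c$ with $S\subseteq\bT_c$. Subtracting \eqref{g2-eq} from \eqref{g-eq} then gives
\[
\langle R_{\bT}^{\bM}(\theta),\pi_S\rangle=\Delta_\nu\,|\bZ^F|/|\bT^F|.
\]

The number of characters of $\bT^F/\bZ^F$ is at least a positive constant times $q^r$. Only $O(q^{r-1})$ of them are trivial on one of the groups $\bT_c^F$, or are fixed by a nontrivial element of the Weyl group of $(\bM,\bT)$ that commutes with $F$. For each remaining $\theta$, the function $\pm R_{\bT}^{\bM}(\theta)$ is an irreducible character whose degree is at least a positive constant times $q^N$ \cite[Thms. 6.8 and 7.1]{DL}. Each such character arises from a bounded number of $\theta$. If $\Delta_\nu\ne0$, then all of them occur in $\pi_S$, so $|(X^S)^F|$ is at least a positive constant times $q^{N+r}$. For large $\nu$ this contradicts \eqref{dim-eq}.

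Finally we descend to $\nu=1$. By a theorem of Lusztig \cite{LGreen}, extended to all $q$ by Shoji \cite[Thm. 5.5]{Shoji}, the Green function $Q_{\bT}^{\bM}$ is, up to a fixed sign, the Frobenius trace function on unipotent elements of the complex induced from the constant sheaf on $\bT$. The same complex gives the Green function for every $F^\nu$. Apply the Grothendieck trace formula to its pullback to the variety
\[
\{(u,x)\in\bM\times X^S:u\text{ is unipotent and }ux=x\}.
\]
This shows that the sum over $u$ in the definition of $g(S)$ has the form $\sum_ic_i\alpha_i^\nu$, a finite sum with nonzero $\alpha_i$.

The orders of $\bM^{F^\nu}$, $\bT^{F^\nu}$, and $\bT_c^{F^\nu}$ are polynomials in $q^\nu$. After its denominators are cleared, $\Delta_\nu$ therefore has the same exponential form. A sum of this form that vanishes at all large terms of an arithmetic progression vanishes at every term. Hence $\Delta_1=0$, which completes the induction.
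\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR} A.-M. Aubert, J. Michel, and R. Rouquier, Correspondance de Howe pour les groupes r\'eductifs sur les corps finis, \emph{Duke Math. J.} 83 (1996), 353--397.

\bibitem{BKS} E. Bannai, N. Kawanaka, and S.-Y. Song, The character table of the Hecke algebra $\mathcal{H}(GL_{2n}(\FF_q),Sp_{2n}(\FF_q))$, \emph{J. Algebra} 129 (1990), 320--366.

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem{Henderson} A. Henderson, Symmetric subgroup invariants in irreducible representations of $G^F$, when $G=GL_n$, \emph{J. Algebra} 261 (2003), 102--144.

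\bibitem{HL} R. B. Howlett and G. I. Lehrer, Representations of generic algebras and finite groups of Lie type, \emph{Trans. Amer. Math. Soc.} 280 (1983), 753--779.

\bibitem{HowlettZ} R. B. Howlett and C. Zworestine, On Klyachko's model for the representations of finite general linear groups, in \emph{Representations and Quantizations (Shanghai, 1998)}, China Higher Education Press, 2000.

\bibitem{IRS} N. F. J. Inglis, R. W. Richardson, and J. Saxl, An explicit model for the complex representations of $S_n$, \emph{Arch. Math.} 54 (1990), 258--259.

\bibitem{Klyachko} A. A. Klyachko, Models for the complex representations of the groups $GL(n,q)$, \emph{Math. USSR-Sb.} 48 (1984), 365--379.

\bibitem{Kottwitz} R. E. Kottwitz, Involutions in Weyl groups, \emph{Represent. Theory} 4 (2000), 1--15.

\bibitem{L77} G. Lusztig, Irreducible representations of finite classical groups, \emph{Invent. Math.} 43 (1977), 125--175.

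\bibitem{L84} G. Lusztig, \emph{Characters of Reductive Groups over a Finite Field}, Princeton University Press, 1984.

\bibitem{L88} G. Lusztig, On the representations of reductive groups with disconnected centre, \emph{Ast\'erisque} 168 (1988), 157--166.

\bibitem{LGreen} G. Lusztig, Green functions and character sheaves, \emph{Ann. of Math.} 131 (1990), 355--408.

\bibitem{L90} G. Lusztig, Symmetric spaces over a finite field, in \emph{The Grothendieck Festschrift, Vol. III}, Birkh\"auser, 1990, 57--81.

\bibitem{LS} G. Lusztig and B. Srinivasan, The characters of the finite unitary groups, \emph{J. Algebra} 49 (1977), 167--171.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MZ1} E. Marberg and Y. Zhang, Gelfand $W$-graphs for classical Weyl groups, arXiv:2012.13868.

\bibitem{MZ2} E. Marberg and Y. Zhang, Perfect models for finite Coxeter groups, arXiv:2201.00748.

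\bibitem{Reeder} M. Reeder, On the restriction of Deligne--Lusztig characters, \emph{J. Amer. Math. Soc.} 20 (2007), 573--602.

\bibitem{Shi} F. Shi, Periods of Deligne--Lusztig characters associated to spherical varieties, preprint, 2024.

\bibitem{Shoji} T. Shoji, Character sheaves and almost characters of reductive groups, II, \emph{Adv. Math.} 111 (1995), 314--354.

\bibitem{TV} N. Thiem and C. R. Vinroot, On the characteristic map of finite unitary groups, \emph{Adv. Math.} 210 (2007), 707--732.

\bibitem{LZhang} L. Zhang, $Sp_{2n}(\FF_{q^2})$-invariants in irreducible unipotent representations of $Sp_{4n}(\FF_q)$, \emph{J. Algebra} 395 (2013), 24--46.

\bibitem{YZhang} Y. Zhang, Quasiparabolic Gelfand models for finite irreducible Coxeter groups and their canonical Hecke structures, arXiv:2609.15235.

\end{thebibliography}

\end{document}
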